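\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{vdef}{Definition}[section]
\newtheorem{lem}[vdef]{Lemma}
\newtheorem{prop}[vdef]{Proposition}
\newtheorem{thm}[vdef]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[vdef]{Remark}
\newtheorem{ex}[vdef]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\smooth}{C^\infty}
\newcommand{\Hs}{H_{std}}
\newcommand{\Hn}{H_{naive}}

\title{Cohomology of Courant algebroids by a weight decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ginot and Gr\"utzmann, conjectured by
Sti\'enon and Xu, that the standard and naive cohomologies of a transitive
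Courant algebroid agree. A splitting of the anchor defines a derivation $h$ of
the standard complex whose commutator with the differential is diagonalizable,
with kernel the naive complex. The same argument computes the standard
cohomology of every Courant algebroid with split base from the naive complex
and a transgression cocycle. The closed formula that Ginot and Gr\"utzmann
state for split base is false in general. We give counterexamples, and we prove
the formula under a freeness hypothesis.
\end{abstract}

\section{Introduction}
This paper is about the comparison of two cohomology theories for Courant
algebroids. A Courant algebroid $E\to M$, in the sense of Liu, Weinstein and
Xu~\cite{LWX}, was described by Roytenberg~\cite{Royt02} as a graded symplectic
manifold $\E$ with a homological vector field $Q$. The cohomology of
$(\smooth(\E),Q)$ is the \emph{standard cohomology} $\Hs^\bullet(E)$.
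Sti\'enon and Xu~\cite{SX} found a much smaller subcomplex
$\Gamma(\Lambda^\bullet\ker\rho)$, where $\rho:E\to TM$ is the anchor. Its
cohomology is the \emph{naive cohomology} $\Hn^\bullet(E)$, and they
conjectured that the two theories agree when $\rho$ is surjective.

Ginot and Gr\"utzmann~\cite[Corollary 4.10]{GG} proved the
conjecture.\footnote{Numbers refer to the arXiv version of May 2008. Its
abstract says ``regular'' where the body of the paper says ``transitive''. The
latter is the correct hypothesis: the zero Courant algebroid over $M$ has
$\Hs^2=\X(M)$ and $\Hn^2=0$.} They filter $\smooth(\E)$ by the powers of an
ideal and compute two sheets of the resulting spectral sequence, using adapted
local coordinates. Cai~\cite{Cai} gave an algebraic proof, valid for
Courant--Dorfman algebras, which works with sequences of multilinear cochains.
The closest work to ours is that of Cai, Chen and Xiang~\cite{CCX}. They choose
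a metric connection and a dissection of $E$ in the sense of~\cite{CSX}, and
construct a contraction of the standard complex of any regular Courant
algebroid onto a minimal model. This proves the conjecture again, and they also
apply it to split bases and to generalized exact Courant algebroids.

Our proof (Theorem~\ref{t:trans}) needs only a splitting $\sigma$ of the
anchor. Functions of degree $2$ on $\E$ have symbols, which are vector fields
on $M$. Let $h$ be the derivation sending such a function to the lift of its
symbol by $\sigma$. Then $\theta=Qh+hQ$ vanishes on the naive complex and fixes
$\sigma(X)$ and $Q\sigma(X)$ for every vector field $X$. These elements
generate $\smooth(\E)$. So $\theta$ is diagonalizable and its kernel is the
naive complex, while its other eigenspaces are acyclic. There is no spectral
sequence, local computation, dissection or perturbation series, and we never
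need to know $Q$ explicitly.

The mechanism is classical. It is how one shows that the Weil algebra is
acyclic~\cite{Cartan}, and generators of the form $v,\ud v$ are those of the
contractible factor in Sullivan's decomposition theorem~\cite{Sul}. Also, $h$
is the usual homotopy for the Koszul differential on the initial sheet of the
spectral sequence of~\cite{GG}. The simplification comes from taking its
commutator with the whole of $Q$, and from using the $Q\sigma(X)$ themselves as
generators. One further step gives the model of~\cite{CCX} for regular Courant
algebroids (Theorem~\ref{t:reg}); there too, only the proof is new.

\smallskip

The second main statement of~\cite{GG} concerns Courant algebroids with
\emph{split base}, meaning that $M=L\times N$ and $\im\rho=TL\times N$. Their
spectral sequence defines a transgression homomorphism
$T_3:\X(N)\to\Hn^3(E)$, and \cite[Theorem 4.12]{GG} asserts that
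\begin{equation}\label{eq:GG}
 \Hs^n(E)\;\cong\;\bigoplus_{p+2q=n}\bigl(\Hn^\bullet(E)/(T_3)\bigr)^p
 \otimes_{\smooth(N)} S^q_{\smooth(N)}(\ker T_3),
\end{equation}
where $(T_3)$ is the ideal generated by the image of $T_3$. We cannot reprove
this as stated, because \emph{it is false}: it fails for $L=\mathbb T^3$ and
$N=\R$ (Example~\ref{e:torus}). In fact the algebra $\Hn^\bullet(E)$ and the
map $T_3$ do not determine $\Hs^\bullet(E)$ at all (Example~\ref{e:massey}).
What holds for every split base is the corresponding statement for cochains:
the naive complex and a cocycle representing $T_3$ determine $\Hs^\bullet(E)$,
through an explicit Koszul complex (Theorem~\ref{t:split}). From it we recover
the sheets $E_1$, $E_2$, $E_3$ found in~\cite{GG}. We also prove
\eqref{eq:GG} under a freeness hypothesis (Proposition~\ref{p:formula}).

\smallskip

Sections~\ref{s:defn} and~\ref{s:naive} recall the standard and the naive
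complex. In Section~\ref{s:weight} we introduce $\theta$, prove the conjecture
of Sti\'enon and Xu, and then treat regular anchors and split bases.
Section~\ref{s:gex} deals with generalized exact Courant algebroids and
contains the counterexamples. No result of~\cite{GG}, \cite{Cai}
or~\cite{CCX} is used in the proofs.

\section{Courant algebroids and their cohomology}\label{s:defn}
In this section we fix notation and state what we use from Roytenberg's
construction.

\begin{vdef}
A \emph{Courant algebroid} consists of a vector bundle $E\to M$, a
pseudo-metric $\langle.,.\rangle$ on it, a bundle map $\rho:E\to TM$ and an
$\R$-bilinear bracket on $\Gamma(E)$ such that, for $e,e',e''\in\Gamma(E)$ and
$f\in\smooth(M)$,
\begin{align*}
 [e,[e',e'']]&=[[e,e'],e'']+[e',[e,e'']], &
 [e,fe']&=(\rho(e)f)\,e'+f[e,e'],\\
 [e,e]&=\tfrac12\rho^*\ud\langle e,e\rangle, &
 \rho(e)\langle e',e'\rangle&=2\langle[e,e'],e'\rangle .
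\end{align*}
It is \emph{regular} if $\rho$ has constant rank and \emph{transitive} if
$\rho$ is onto.
\end{vdef}

We identify $E$ with $E^*$ by the pseudo-metric. Let $A^\bullet=\smooth(\E)$ be
the algebra of functions on the minimal symplectic realization $\E$ of $E[1]$.
The following facts from~\cite{Royt02} make up the construction of the standard
complex.
\begin{description}
\item[(1)] $A$ is a graded commutative algebra with a Poisson bracket of degree
$-2$. It contains $\Gamma(\Lambda^\bullet E)$, with $A^0=\smooth(M)$,
$A^1=\Gamma(E)$ and $\{e,e'\}=\langle e,e'\rangle$.
\item[(2)] The \emph{symbol} $s(a)=\{a,.\}|_{\smooth(M)}$ of $a\in A^2$ is a
vector field, and
\begin{equation*}
 0\to\Gamma(\Lambda^2E)\to A^2\xrightarrow{\;s\;}\X(M)\to0
\end{equation*}
is a split exact sequence of $\smooth(M)$-modules. Each linear section of $s$
extends to an isomorphism of graded algebras
$\Gamma(\Lambda^\bullet E\otimes S^\bullet TM)\cong A$ which is the identity on
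$\Gamma(\Lambda^\bullet E)$. Here $TM$ has degree $2$.
\item[(3)] There is a unique $H\in A^3$ such that $Q=\{H,.\}$ satisfies
\begin{equation*}
 s(Qe)=\rho(e),\qquad \{Qe,e'\}=[e,e'] .
\end{equation*}
One has $\{H,H\}=0$, so $Q^2=0$.
\end{description}
In particular, $Q$ is a derivation of degree $1$ of both the product and the
Poisson bracket.

\begin{vdef}
The \emph{standard cohomology} $\Hs^\bullet(E)$ is the cohomology of
$(A^\bullet,Q)$.
\end{vdef}

\section{Naive cohomology}\label{s:naive}
From now on $E$ is regular. We write $K=\ker\rho$, $D=\im\rho$ and
$\Omega^\bullet=\Gamma(\Lambda^\bullet K)\subset A$. For
$\alpha\in\Gamma(\Lambda^nE)$, seen as an $n$-form on $E$, put
\begin{align}\label{eq:cartan}
 \ud\alpha(e_0,\dots,e_n)={}&\sum_i(-1)^i\rho(e_i)\,
   \alpha(e_0,\dots,\widehat{e_i},\dots,e_n)\\
 &+\sum_{i<j}(-1)^{i+j}
   \alpha([e_i,e_j],e_0,\dots,\widehat{e_i},\dots,\widehat{e_j},\dots,e_n).
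 \nonumber
\end{align}
Sti\'enon and Xu~\cite{SX} showed that $Q$ preserves $\Omega$ and agrees there
with $\ud$. The first fact will come out of our proofs again. The second is the
following standard computation.

\begin{lem}\label{l:cartan}
If $\alpha\in\Gamma(\Lambda^nE)$ and $Q\alpha\in\Gamma(\Lambda^{n+1}E)$, then
$Q\alpha=\ud\alpha$.
\end{lem}
\begin{proof}
Put $\iota_e=\{e,.\}$ and $\Lie_e=\{Qe,.\}$. By (1), $\iota_e$ is contraction
with $e$ on $\Gamma(\Lambda^\bullet E)$. By (3) and the Jacobi identity,
\begin{equation}\label{eq:calculus}
 \iota_eQ=\Lie_e-Q\iota_e,\qquad
 \iota_{e'}\Lie_e=\Lie_e\iota_{e'}-\iota_{[e,e']},\qquad
 \Lie_ef=\rho(e)f .
\end{equation}
The first rule gives
\begin{equation*}
 \iota_{e_n}\cdots\iota_{e_0}Q\alpha=\sum_i(-1)^i\,
 \iota_{e_n}\cdots\iota_{e_{i+1}}\Lie_{e_i}\iota_{e_{i-1}}\cdots\iota_{e_0}\alpha .
\end{equation*}
Moving each $\Lie_{e_i}$ to the left by the second rule
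yields~\eqref{eq:cartan}.
\end{proof}

\begin{vdef}
The \emph{naive cohomology} $\Hn^\bullet(E)$ is the cohomology of
$(\Omega^\bullet,\ud)$. We write $\phi:\Hn^\bullet(E)\to\Hs^\bullet(E)$ for the
map induced by $\Omega\subset A$.
\end{vdef}

\section{Weight decomposition of the standard complex}\label{s:weight}
In this section we split the standard complex into eigenspaces of a
null-homotopic derivation. We treat transitive Courant algebroids first.

\subsection{The weights and the transitive case}
Choose complements $E=K\oplus F$ and $TM=D\oplus B$, with no condition relative
to the pseudo-metric. Let $\sigma:TM\to F$ be the inverse of $\rho|_F$ on $D$
and zero on $B$. By (2), there is a unique derivation $h$ of $A$ of degree $-1$
such that
\begin{equation*}
 h=0\ \text{ on }\Gamma(\Lambda^\bullet E),\qquad
 h(a)=\sigma(s(a))\ \text{ for }a\in A^2 .
\end{equation*}
Then $\theta=Qh+hQ$ is a derivation of degree $0$ which commutes with $Q$. For
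$f\in\smooth(M)$ and $e\in\Gamma(E)$ we get $\theta f=hQf=0$ and, by (3),
$\theta e=hQe=\sigma\rho(e)$. Hence
\begin{equation}\label{eq:weights}
 \theta=0\ \text{ on }\Omega,\qquad
 \theta=\mathrm{id}\ \text{ on }\Gamma(F)\text{ and on }Q\Gamma(F).
\end{equation}

\begin{lem}\label{l:weight}
Let $Z\subset A$ be a unital subalgebra killed by $\theta$, and suppose that
$Z$, $\Gamma(F)$ and $Q\Gamma(F)$ generate $A$. Then $Z=\ker\theta$ is a
subcomplex, and its inclusion in $A$ is a homotopy equivalence.
\end{lem}
\begin{proof}
Let $A_{(k)}$ be the span of the products $zw_1\cdots w_k$ with $z\in Z$ and
$w_i\in\Gamma(F)\cup Q\Gamma(F)$. These spaces span $A$, and $\theta$ acts on
$A_{(k)}$ as multiplication by $k$, by~\eqref{eq:weights}. So
$A=\bigoplus_{k\ge0}A_{(k)}$ is the eigenspace decomposition of $\theta$, and
$A_{(0)}=Z$. The projections $\pr_k$ commute with $Q$, since $\theta$ does.
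Therefore $G=\sum_{k\ge1}\frac1k\,h\pr_k$ satisfies
\begin{equation*}
 QG+GQ=\sum_{k\ge1}\tfrac1k\,\theta\pr_k=\mathrm{id}-\pr_0 . \qedhere
\end{equation*}
\end{proof}

\begin{thm}[Ginot--Gr\"utzmann]\label{t:trans}
If $E$ is transitive, then $\phi:\Hn^\bullet(E)\to\Hs^\bullet(E)$ is an
isomorphism of graded algebras.
\end{thm}
\begin{proof}
The algebra $\Gamma(\Lambda^\bullet E)$ is generated by $\Omega$ and
$\Gamma(F)$. If $a\in A^2$ has symbol $X$, then $Q\sigma(X)$ has symbol
$\rho\sigma(X)=X$, so $a-Q\sigma(X)\in\Gamma(\Lambda^2E)$. By (2), $A$ is
therefore generated by $\Omega$, $\Gamma(F)$ and $Q\Gamma(F)$. Apply
Lemma~\ref{l:weight} with $Z=\Omega$; on this subcomplex $Q=\ud$ by
Lemma~\ref{l:cartan}.
\end{proof}

\subsection{Regular Courant algebroids}
If $B\neq0$, we also need generators of weight $0$ whose symbols lie in $B$.

\begin{thm}[cf.\ Cai--Chen--Xiang]\label{t:reg}
Let $E$ be regular. There is a $\smooth(M)$-linear map $\Gamma(B)\to A^2$,
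$Y\mapsto\hat Y$, with $s(\hat Y)=Y$ and $\theta\hat Y=0$. It extends to an
isomorphism of algebras
\begin{equation*}
 \Gamma(\Lambda^\bullet K\otimes S^\bullet B)\cong Z:=\ker\theta .
\end{equation*}
The inclusion $Z\subset A$ is a homotopy equivalence, and $(\Omega,\ud)$ is a
subcomplex of $Z$.
\end{thm}
\begin{proof}
Let $U=\Gamma(K\otimes F)\oplus\Gamma(\Lambda^2F)\subset\Gamma(\Lambda^2E)$.
The derivation $\theta$ acts by $1$ and $2$ on the two summands, so it is
invertible on $U$. Also $h(A^3)\subset U$, since $A^3=A^1A^2$ and
$h(ea)=-e\,\sigma(s(a))$.

Take a linear section $j$ of $s$. For $Y\in\Gamma(B)$ we have
$h(jY)=\sigma(Y)=0$, so $\theta(jY)=hQ(jY)\in U$. Then
\begin{equation*}
 \hat Y=jY-(\theta|_U)^{-1}\theta(jY)
\end{equation*}
has symbol $Y$ and is killed by $\theta$. It is linear in $Y$ because $\theta$
is $\smooth(M)$-linear.

Let $Z$ be the subalgebra generated by $\Omega$ and the $\hat Y$. By (2),
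applied to the section $X+Y\mapsto jX+\hat Y$ (with $X\in\Gamma(D)$), it is
isomorphic to $\Gamma(\Lambda^\bullet K\otimes S^\bullet B)$. If $a\in A^2$ has
symbol $X+Y$, then $a-Q\sigma(X)-\hat Y\in\Gamma(\Lambda^2E)$. So
Lemma~\ref{l:weight} applies to $Z$.

Finally, $Q\Omega^0\subset Z^1=\Omega^1$. For $k\in\Omega^1$, the element
$Qk\in Z^2$ has symbol $\rho(k)=0$, so it lies in $\Omega^2$. Thus $Q$
preserves $\Omega$, and Lemma~\ref{l:cartan} applies.
\end{proof}

\subsection{Courant algebroids with split base}
Suppose now that $M=L\times N$ and $D=TL\times N$. We take $B=L\times TN$ and
put $R=\smooth(N)$. For $f\in R$, the rules~\eqref{eq:calculus} give
$\langle e,Qf\rangle=\rho(e)f=0$ for all $e$. So $Qf=0$, that is, $Q$ is
$R$-linear. As $B$ is pulled back from $N$, Theorem~\ref{t:reg} gives
\begin{equation*}
 Z\cong\Omega^\bullet\otimes_RS^\bullet_R\X(N),
\end{equation*}
with $\X(N)$ in degree $2$.

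\begin{thm}\label{t:split}
Let $E$ be any Courant algebroid with split base. Then $\tau(Y)=Q\hat Y$
defines an $R$-linear map from $\X(N)$ to the naive $3$-cocycles, and there is
an isomorphism of graded algebras
\begin{equation*}
 \Hs^\bullet(E)\cong
 H^\bullet\bigl(\Omega^\bullet\otimes_RS^\bullet_R\X(N),\ \ud+\delta_\tau\bigr).
\end{equation*}
Here $\ud$ acts on the first factor, and $\delta_\tau$ is the derivation which
vanishes on $\Omega$ and sends $Y\in\X(N)$ to $\tau(Y)$.
\end{thm}
\begin{proof}
By Theorem~\ref{t:reg}, all we have to show is that $Q\hat Y\in\Omega^3$ for
$Y\in\X(N)$. Since $Q\hat Y\in Z^3$, we can write
$Q\hat Y=\lambda+\sum_ik_i\hat Y_i$ with $\lambda\in\Omega^3$,
$k_i\in\Omega^1$ and $Y_i\in\X(N)$. For $f\in R$, both $f$ and $Yf$ are killed
by $Q$, so
\begin{equation*}
 \sum_iY_i(f)\,k_i=\{Q\hat Y,f\}=Q\{\hat Y,f\}-\{\hat Y,Qf\}=Q(Yf)=0 .
\end{equation*}
The differentials of these $f$ span $B^*$ at each point. Hence
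$\sum_ik_i\otimes Y_i=0$ and $Q\hat Y=\lambda$.
\end{proof}

We now compare this with~\cite{GG}. Their \emph{naive ideal spectral sequence}
comes from the filtration of $A$ by the powers of the ideal $I=\Omega^1\cdot A$,
and their transgression homomorphism $T_3$ is its differential
$\ud_3:E_3^{0,2}\to E_3^{3,0}$.

\begin{prop}\label{p:sheets}
For a Courant algebroid with split base, the sheets $E_1$, $E_2$, $E_3$ vanish
in odd second degree, and
\begin{equation*}
 E_1^{p,2q}\cong\Omega^p\otimes_RS_R^q\X(N),\qquad
 E_2^{p,2q}=E_3^{p,2q}\cong\Hn^p(E)\otimes_RS_R^q\X(N).
\end{equation*}
Moreover $T_3(Y)=[\tau(Y)]$. In particular, this class does not depend on our
choices.
\end{prop}
\begin{proof}
The derivations $Q$ and $h$ preserve $I$, hence its powers. So do $\theta$ and
the $\pr_k$, which in each degree are polynomials in $\theta$, and so does the
homotopy $G$. Therefore $Z\subset A$ induces an isomorphism of spectral
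sequences from $E_1$ on. As $\pr_0$ is an algebra map fixing $\Omega$, we have
$I^p\cap Z=\pr_0(I^p)=\Omega^{\ge p}\otimes_RS_R\X(N)$. On $Z$, the operators
$\ud$ and $\delta_\tau$ raise $p$ by $1$ and by $3$. Thus $\ud_0=0$,
$\ud_1=\ud\otimes1$, $\ud_2=0$ and $\ud_3Y=[\tau(Y)]$. The formula for $E_2$
follows because $S^q_R\X(N)$ is a projective $R$-module.
\end{proof}

Formula~\eqref{eq:GG} needs an extra hypothesis. Note that for any submodule
$W\subset\X(N)$, the map $T_3$ makes $\Hn^\bullet(E)$ a module over
$\Lambda_RW$, with $W$ in degree $3$.

\begin{prop}\label{p:formula}
Suppose that $\X(N)=\ker T_3\oplus W$ as $R$-modules, and that
$\Hn^\bullet(E)\cong P\otimes_R\Lambda_RW$ as graded $\Lambda_RW$-modules for
some graded $R$-module $P$. Then~\eqref{eq:GG} holds, as an isomorphism of
graded algebras.
\end{prop}
\begin{proof}
All operations are over $R$. The modules $V=\ker T_3$ and $W$ are projective.
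So there is a linear map $\beta:V\to\Omega^2$ with $\ud\beta=\tau|_V$. The new
generators $\hat Y-\beta(Y)$, for $Y\in V$, are closed. They identify $Z$ with
$(\Omega\otimes SW)\otimes SV$, with zero differential on $SV$. Hence
$\Hs(E)\cong H(\Omega\otimes SW)\otimes SV$.

Filter $\Omega\otimes SW$ by polynomial degree in $W$; this filtration is
finite in each total degree. The first sheet is
$\Hn(E)\otimes SW\cong P\otimes(\Lambda W\otimes SW)$. Its differential comes
from the Koszul derivation $\kappa$ sending $w\in S^1W$ to $w\in\Lambda^1W$.
The commutator of $\kappa$ with the opposite derivation is multiplication by
word length, so $\Lambda W\otimes SW$ contracts $R$-linearly onto $R$. The
second sheet is thus concentrated in polynomial degree $0$, where it is
$\Hn(E)/(T_3)$. It follows that the algebra map
$\Omega\to\Omega\otimes SW$ induces an isomorphism
$\Hn(E)/(T_3)\cong H(\Omega\otimes SW)$.
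\end{proof}

\section{Generalized exact Courant algebroids with split base}\label{s:gex}
In this section we compute $\tau$ for a family of examples, and use them to
show that~\eqref{eq:GG} fails in general.

Let $D=TL\times N$, and let $C\in\Gamma(\Lambda^3D^*)$ be closed for the de~Rham
differential $\ud_L$ along $L$. Give $E=D^*\oplus D$ the standard pairing, the
projection to $D$ as anchor, and the bracket
\begin{equation*}
 [\alpha+X,\alpha'+X']=\Lie_X\alpha'-\iota_{X'}\ud_L\alpha+C(X,X',.)+[X,X'],
\end{equation*}
where $\Lie$ and $\iota$ now denote the usual operations along $L$. These are
the generalized exact Courant algebroids with split base of~\cite{GG}, and
$[C]$ is their \v Severa class. Here $K=D^*$, and the naive complex is
$(\Gamma(\Lambda^\bullet D^*),\ud_L)$.

\begin{prop}\label{p:tau}
One can take $\tau(Y)=Y(C)$, the derivative of the coefficients of $C$ along
$Y\in\X(N)$.
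\end{prop}
\begin{proof}
We have $\E=T^*[2]T[1]L\times T^*[2]N$ and $H=H_0-C$, where $H_0$ is the
Hamiltonian of the untwisted Courant algebroid $T^*L\oplus TL$, a function on
the first factor. (The sign is fixed by $\{\{C,X\},X'\}=-C(X,X',.)$.) Let $p_Y$
be the fiberwise linear function on $T^*[2]N$ with symbol $Y$. Then
$Qp_Y=\{p_Y,C\}=Y(C)$. Since $h$ kills both $p_Y$ and $Y(C)$, we get
$\theta p_Y=0$. Choosing $j$ with $jY=p_Y$ gives $\hat Y=p_Y$.
\end{proof}

With Proposition~\ref{p:sheets}, this recovers the formula $T_3(Y)=[Y(C)]$
of~\cite[Proposition 5.6]{GG}.

Now let $L$ be a closed manifold with a closed, non-exact $3$-form $c$. Take
$N=\R$ with coordinate $t$ and $C=t\,c$, and call the resulting Courant
algebroid $E(L,c)$. By the Hodge decomposition on $L$,
\begin{equation}\label{eq:naiveLc}
 \Hn^\bullet=H^\bullet(L)\otimes\smooth(\R),\qquad
 T_3(f\partial_t)=[c]\otimes f .
\end{equation}
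So $T_3$ is injective, and the right-hand side of~\eqref{eq:GG} is
$\bigl(H^\bullet(L)/([c])\bigr)\otimes\smooth(\R)$. On the other hand, by
Theorem~\ref{t:split}, the standard cohomology is that of
\begin{equation}\label{eq:modelLc}
 \Gamma(\Lambda^\bullet D^*)[p],\qquad
 Q=\ud_L+c\,\frac{\partial}{\partial p},\qquad \deg p=2 .
\end{equation}

\begin{rem}
Proposition~\ref{p:formula} covers the two kinds of examples worked out
in~\cite[Section 5]{GG}. In the first, $T_3=0$ and one takes $W=0$. The second
is $E(L,c)$ for a compact simple Lie group $L$ with its Cartan $3$-form; there
$W=\X(\R)$, and $[c]$ is one of the generators of the exterior algebra
$H^\bullet(L)$.
\end{rem}

\begin{lem}\label{l:odd}
If $L$ carries a closed, non-exact $1$-form $x$ with $c\wedge x=0$, then
$\Hs^{2k+1}(E(L,c))\ne0$ for all $k\ge0$.
\end{lem}
\begin{proof}
The element $xp^k$ is a cocycle in~\eqref{eq:modelLc}. A primitive would have
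the form $\sum_{i\le k}\omega_ip^i$, with $\omega_k$ a function on $L\times\R$.
Comparing coefficients of $p^k$ gives $\ud_L\omega_k=x$, which is impossible.
\end{proof}

\begin{ex}\label{e:torus}
Let $L=\mathbb T^3$, $c=\ud x^1\wedge\ud x^2\wedge\ud x^3$ and $x=\ud x^1$. The
right-hand side of~\eqref{eq:GG} vanishes for all $n\ge3$. By
Lemma~\ref{l:odd}, the left-hand side is non-zero for all odd $n$. So
\eqref{eq:GG} is false, and with it its special
case~\cite[Corollary 5.7]{GG}.

The step that fails in~\cite{GG} is the identification of the sheet $E_4$ with
the right-hand side of~\eqref{eq:GG}. It omits classes such as $[x]p^k$, which
are $\ud_3$-closed because $[x]$ annihilates the image of $T_3$.
\end{ex}

Correcting $E_4$ is not enough, as the spectral sequence need not degenerate
there. The reason is familiar from twisted de~Rham cohomology, where Atiyah and
Segal~\cite{AS} identified the higher differentials with Massey products. The
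next example adapts that idea.

\begin{ex}\label{e:massey}
Let $L'$ be the $S^3$-bundle over $S^1\times S^3$ obtained by pulling back the
Hopf fibration $S^7\to S^4$ along a map of degree one. Let $x$ and $c$ be the
pullbacks to $L'$ of volume forms on $S^1$ and on the factor $S^3$ of the base.
The Euler class is non-zero, so a multiple $u$ of a global angular form
satisfies $\ud u=cx$. By the Gysin sequence~\cite{BT}, the inclusion of
$\Lambda(x,c,u)$ in the de~Rham complex of $L'$ is a quasi-isomorphism. Thus
$H^\bullet(L')$ has the basis
\begin{equation*}
 1,\quad x,\quad c,\quad xu,\quad cu,\quad xcu
 \qquad\text{in degrees } 0,1,3,4,6,7 .
\end{equation*}
Up to order, the only non-zero products of basis classes of positive degree are
$x\cdot cu$ and $c\cdot xu$. This is also the cohomology algebra of
\begin{equation*}
 L''=(S^1\times S^6)\,\#\,(S^3\times S^4).
\end{equation*}
Represent the classes on $L''$ corresponding to $x$ and $c$ by closed forms
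$x''$ and $c''$, supported in the first and in the second summand respectively.
By~\eqref{eq:naiveLc}, there is an isomorphism between the naive cohomology
algebras of $E(L',c)$ and $E(L'',c'')$ which matches their transgression
homomorphisms.

Since $c''\wedge x''=0$, Lemma~\ref{l:odd} gives $\Hs^5(E(L'',c''))\neq0$. For
$L'$, filtering by the degree in $p$ shows that the subcomplex
$\smooth(\R)\otimes\Lambda(x,c,u)[p]$ is quasi-isomorphic
to~\eqref{eq:modelLc}. In it $Qp=c$, and $v=u-px$ is closed. So it equals
\begin{equation*}
 \smooth(\R)\otimes\Lambda(x,v)\otimes\Lambda(c)[p],
\end{equation*}
and the last factor has cohomology $\R$. Hence
$\Hs^\bullet(E(L',c))\cong\smooth(\R)\otimes\Lambda(x,v)$, which vanishes in
degree $5$.

Therefore no formula in terms of $\Hn^\bullet(E)$ and $T_3$ alone can give
$\Hs^\bullet(E)$ for all split bases. The cochains in Theorem~\ref{t:split}
cannot be replaced by their cohomology classes.
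\end{ex}

\end{document}
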